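\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\T}{{\mathrm T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SE}{\mathrm{SE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Adaptive estimation at optimal rates for\\ partially linear single-index models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For partially linear single-index models with independent errors, we construct an estimator of the regression coefficients that requires no knowledge of the error distribution or of the smoothness $s>1$ of the link. For every nondegenerate error distribution, it is efficient if the Fisher information is finite and faster than root-$n$ otherwise, and it comes with asymptotically exact confidence regions. We determine the local minimax rate for each distribution in a class containing all log-concave laws, and show that the estimator attains it with no logarithmic loss. For uniform errors the rate is $n^{-(s+1/2)/(s+1)}$. We also find the minimax exponent for endpoint singularities of every order; it changes form at orders $2$ and $1/2$. Finally, we prove that for $s>2$ no estimator is rate-optimal for all error distributions.
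\end{abstract}

\section{Introduction}

The partially linear single-index model
\[
Y=\eta(Z^\T\alpha)+X^\T\beta+\ve
\]
of Carroll et al.\ (1997) combines a linear effect of $X$ with an unknown function of one linear combination of $Z$. It contains the partially linear model [Speckman (1988)] and the single-index model [Ichimura (1993)]. Liang, Liu, Li and Tsai (2010, Theorem 1) assumed that $\ve$ is independent of the covariates and has three moments, and that $\eta$ has a Lipschitz third derivative. They showed that the profile least-squares estimator is root-$n$ consistent with asymptotic covariance $\sigma^2D^{-1}$, where $\sigma^2=\Var(\ve)$ and $D$ is defined in Section \ref{sec:large}. The estimator of Xia and H\"ardle (2006) has the same limit, and Kuchibhotla and Patra (2020) obtained it in single-index models for links with two derivatives.

Liang et al.\ describe this covariance as efficient. Under independence, however, the information bound is $D^{-1}/I(F)$, where $I(F)$ is the Fisher information for location of the error distribution $F$. The two agree only for normal errors. Estimators that learn the error density and attain such bounds go back to Bickel (1982) and Schick (1993). Recently, Xu et al.\ (2026) analyzed one for single-index models with Gaussian design, a six times differentiable link and Gaussian mixture errors.

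These results leave open what can be achieved when $I(F)=\infty$. This case includes uniform and exponential errors, both of which are allowed by Liang et al. Faster rates are known in related problems. Hall and Van Keilegom (2009) and Jirak, Meister and Rei\ss\ (2014) studied nonparametric regression with one-sided errors. Rei\ss\ and Selk (2017) obtained the rate $n^{-(s+1/2)/(s+1)}$ for linear functionals of an $s$-H\"older boundary, $s\le1$, under errors of exponential type. For location and linear regression models, adaptation to unknown irregular errors was studied by Kao, Xu and Zhang (2024), Compton and Valiant (2025), Compton and Schramm (2026) and Wang and Gao (2026). We are not aware of an optimal rate for $(\alpha,\beta)$ in the present model when $I(F)=\infty$, even for known $F$.

We obtain this rate and attain it adaptively. The link cannot be learned well enough to exploit the most extreme errors, so the rate is governed by a Fisher information truncated at a quantile level that depends on $s$ and $n$. Under the smoothness assumed by Liang et al.\ and uniform errors, for instance, our estimator converges at rate $n^{-9/10}$ in place of $n^{-1/2}$, and no estimator does better.

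Section \ref{sec:proc} constructs the estimator and gives its limit distribution for arbitrary errors. Section \ref{sec:rates} presents the optimal rates and a limit to adaptation. Section \ref{sec:ex} gives examples, and Section \ref{sec:disc} lists what remains open. The proofs are in the Appendix.

\section{Adaptive score procedure}\label{sec:proc}

Let $(Y_i,Z_i,X_i)$, $i=1,\ldots,n$, be independent copies of
\begin{equation}\label{model}
Y=\eta(\Lambda_{a_0})+X^\T\beta_0+\ve,\qquad \Lambda_a=Z_1+Z_*^\T a,
\end{equation}
where $Z=(Z_1,Z_*^\T)^\T$. We write $\zeta=(a^\T,\beta^\T)^\T$, $W=(Z_*^\T,X^\T)^\T$ and $A^{\otimes2}=AA^\T$. The dimensions are fixed, and either $Z_*$ or $X$ may be absent. We have set the first index coefficient to one, which makes the information matrix invertible. Results for the unit-length normalization follow by the delta method. The errors need not be centered.

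\subsection{Adaptive score estimator}\label{sec:est}

Suppose that the covariates are centered given the true index. They are then uncorrelated with every function of the index and $Y-X^\T\beta_0$. Thus a score yields a valid estimating equation even if it is built from a poor estimate of $\eta$, and we may simply use the score with the smallest estimated variance. Selection by estimated variance also appears in Kao, Xu and Zhang (2024) and Xu et al.\ (2026). The best scores are very steep and need an accurate starting value, so we approach them through a sequence of one-step updates.

Let $\lambda=\lceil\log n\rceil$ and $\ell_k=\exp(\lambda^{k/5})$ for $k=1,\ldots,4$. Each of
\[
\lambda,\quad \ell_1,\quad \ell_2,\quad \ell_3,\quad \ell_4,\quad n
\]
eventually exceeds every fixed power of its predecessor. We write $x\approx y$ if $x$ is the power of two in $(y/2,y]$. \emph{Cells} are the dyadic intervals of length $\approx1/\ell_4$, and \emph{bins} are those of length $w\approx\ell_2^2/n$. Fix a smooth nondecreasing function $\chi$ equal to $-1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$.

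On one subsample we compute a pilot $(\check\zeta,\check\eta)$ by minimizing
\[
\sum_i[1+\{Y_i-g(\Lambda_{a,i})-X_i^\T\beta\}^2]^{1/2}
\]
over $\zeta$ in a compact set $\Theta$ and over functions $g$ with supremum norm and Lipschitz constant at most $\lambda$. Let $\check\eta_1$ equal, on each cell, the slope of the chord of $\check\eta$ across that cell.

An \emph{update} starts from a current value $\zeta$ and a radius $\rho$, and uses three fresh subsamples. Put
\[
U=\Lambda_a,\qquad R=Y-X^\T\beta,\qquad \hat V=\{\check\eta_1(U)Z_*^\T,X^\T\}^\T .
\]

\emph{Training.} Let $m$ be the size of the first subsample. Let $\cU$ be the union of the cells in which every bin contains at least $mw/\lambda$ of the $U_i$. We form a library consisting of $\check\eta$ and the following curves.
\begin{enumerate}
\item[(1)] Take a level $u_j=1/(1+e^j)$ with $0\le j<\lambda$, a degree at most $\lambda$, and a dyadic length $h\in[1/n,1]$. On each dyadic \emph{block} of length $h$, fit the polynomial $u_j$th regression quantile of $R$ on $U$ [Koenker and Bassett (1978)].
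\item[(2)] Take a curve $\hat g$ of type (1) and a dyadic length $h'\in[2^{-\lambda^2},h]$. On each dyadic interval $H'$ of length $h'$, use $\hat g+\min_{U_i\in H'}\{R_i-\hat g(U_i)\}$ if this minimum is negative. Otherwise leave the curve undefined on $H'$.
\item[(3)] Apply (1) and (2) to $-R$ and change the sign.
\end{enumerate}
A \emph{candidate} is a score
\begin{equation}\label{cand}
\psi(u,y)=1_{\cU}(u)\sum_jc_j\,\chi\Bigl\{\frac{y-g_j(u)-b_j}{r_j}\Bigr\},\qquad \sum_j|c_j|\le1,
\end{equation}
with at most $\lambda$ terms. The $g_j$ belong to the library, and a term is zero where its curve is undefined. The numbers $c_j$, $b_j$ and $r_j\ne0$ are multiples of $2^{-\lambda^2}$ of size at most $2^{\lambda^2}$. There are $\exp\{O(\lambda^3)\}$ candidates. For each, let $\dot\psi=\partial\psi/\partial y$, $r=\min_j|r_j|$ and
\[
\Xi(u,y)=1_{\cU}(u)\sum_j\frac{|c_j|}{|r_j|}\,1\Bigl\{-3\le\frac{y-g_j(u)-b_j}{r_j}\le0\Bigr\}.
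\]
Unless stated otherwise, these functions are evaluated at $(U,R)$.

\emph{Validation.} Within a subsample, let $\hat v_i$ and $\hat\varphi_i$ be $\hat V_i$ and $\psi_i$ minus their averages over the observations in the same bin, and let $P_m$ denote the subsample average. On the second subsample, compute
\[
\hat\tau=P_m(\psi^2+r\Xi),\qquad \hat A=P_m(\hat v^{\otimes2}\dot\psi),\qquad \hat\Omega=P_m(\hat v^{\otimes2}\hat\varphi^2).
\]
A candidate is \emph{admissible} if
\begin{equation}\label{adm}
r\ge\ell_3\rho,\qquad n\hat\tau\ge\ell_3,\qquad r\hat A\succeq(\hat\tau/\ell_1)\Id,\qquad \hat\Omega\succeq(\hat\tau/\ell_1)\Id .
\end{equation}
Let $m_e$ be the size of the third subsample, $\hat\Sigma=\hat A^{-1}\hat\Omega\hat A^{-1}/m_e$ and $\SE=(\tr\hat\Sigma)^{1/2}$. Select an admissible candidate with the smallest $\SE$.

\emph{Estimation.} Compute $S=P_{m_e}(\hat v\psi)$ on the third subsample and set $\zeta^+=\zeta+\hat A^{-1}S$.

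To assemble the estimator, split the data into halves. In the first half, compute the pilot and start from $\zeta=\check\zeta$, $\rho=n^{-1/5}$. Then make $\lambda^2$ preliminary updates. The pilot and these updates use disjoint subsamples of size $\lfloor n/(10\lambda^2)\rfloor$. If an update selects a candidate with $\SE\le\rho/\ell_1$, replace $(\zeta,\rho)$ by $(\zeta^+,\rho/2)$. Otherwise leave them unchanged.

The final update trains and validates on $\lfloor n/20\rfloor$ unused observations each from the first half, and estimates on the whole second half. In this update only, admissibility also requires $\SE\ge\rho/\ell_1^3$. Call its output $(\hat\zeta^{(1)},\hat\Sigma^{(1)})$, and use $(\zeta,\Id)$ if nothing is admissible. Exchanging the halves gives $(\hat\zeta^{(2)},\hat\Sigma^{(2)})$. The estimator is
\[
\hat\zeta=(\hat\zeta^{(1)}+\hat\zeta^{(2)})/2 .
\]

\subsection{Large-sample properties}\label{sec:large}

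Let $\|\eta\|_s$ be the sum of the supremum norms of the derivatives of orders $0,\ldots,\lceil s\rceil-1$ and the H\"older constant, of exponent $s-\lceil s\rceil+1$, of the last one. Fix a reference point $(\zeta^\circ,\eta^\circ)$ and put
\[
\Lambda^\circ=\Lambda_{a^\circ},\qquad V=\{\eta^{\circ\prime}(\Lambda^\circ)Z_*^\T,X^\T\}^\T,\qquad \widetilde V=V-E(V|\Lambda^\circ),\qquad D=E\widetilde V^{\otimes2}.
\]
We use four conditions.
\begin{enumerate}
\item[(i)] $(Z,X)$ is bounded, $\zeta^\circ$ is interior to $\Theta$, and $\|\eta^\circ\|_s<\infty$ for some $s>1$.
\item[(ii)] $\Lambda_a$ has a density $p_a$. The functions $p_a(u)$ and $p_a(u)E(W|\Lambda_a=u)$ have bounded variation on $\mathbb R$, uniformly over $\Theta$.
\item[(iii)] $D$ is positive-definite. Outside each neighborhood of $\zeta^\circ$, the function $E\Var\{\eta^\circ(\Lambda^\circ)+X^\T(\beta^\circ-\beta)|\Lambda_a\}$ of $\zeta\in\Theta$ is bounded away from zero.
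\item[(iv)] $\ve$ is independent of $(Z,X)$, and its distribution $F$ is not a point mass.
\end{enumerate}
Condition (ii) holds if the variation of the conditional density of $Z_1$ given $W$ has finite mean. It allows discrete coordinates in $W$, and $p_a$ need not be bounded away from zero. Condition (iii) identifies $\zeta$. The true parameter may be any point of
\[
\cN_n=\{(\zeta_0,\eta):\ |\zeta_0-\zeta^\circ|+\|\eta-\eta^\circ\|_\infty+\|\eta'-\eta^{\circ\prime}\|_\infty\le1/\log n,\ \ \|\eta-\eta^\circ\|_s\le1\}.
\]
Let $I(F)=\int f'^2/f$ if $F$ has an absolutely continuous density $f$, and $I(F)=\infty$ otherwise.

\begin{theorem}\label{th1}
Under conditions (i)--(iv), the following hold uniformly over $\cN_n$.
\begin{enumerate}
\item[(a)] $(\hat\Sigma^{(k)})^{-1/2}(\hat\zeta^{(k)}-\zeta_0)\to N(0,\Id)$ in distribution, for $k=1,2$.
\item[(b)] If $I(F)<\infty$, then
\[
\sqrt n(\hat\zeta-\zeta_0)=-\frac{D^{-1}}{I(F)\sqrt n}\sum_{i=1}^n\widetilde V_i\frac{f'(\ve_i)}{f(\ve_i)}+o_P(1)\to N\{0,D^{-1}/I(F)\},
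\]
and $n\hat\Sigma^{(k)}/2\to D^{-1}/I(F)$ in probability.
\item[(c)] If $I(F)=\infty$, then $\hat\zeta-\zeta_0=o_P(n^{-1/2})$ and $\tr\hat\Sigma^{(k)}=o_P(n^{-1})$.
\end{enumerate}
\end{theorem}

Since $1/I(F)\le\sigma^2$, with equality only for normal errors, $\hat\zeta$ is asymptotically at least as accurate as profile least squares, and strictly more accurate for every nonnormal $F$. Part (b) is of the classical adaptive type, here obtained for every $s>1$ and without moments.

\begin{remark}
Part (a) needs neither a density nor knowledge of the rate. It gives confidence regions, and Wald tests of linear hypotheses with chi-squared null limits, for every error distribution allowed by (iv).
\end{remark}

\section{Optimal rates}\label{sec:rates}

\subsection{The exact rate}

We now quantify Theorem \ref{th1}(c). The first condition below is that of Cs\"org\H{o} and R\'ev\'esz (1978) for quantile processes. Write $d(u)=u(1-u)/f\{F^{-1}(u)\}$.
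\begin{enumerate}
\item[(A)] The support of $F$ is an interval. $F$ has a density $f$ that is positive and locally absolutely continuous in its interior, and $F(1-F)|f'|/f^2$ is bounded there.
\item[(B$_\gamma$)] For some $c>0$ and all $0<u'<u\le1/2$, both $d(u')/d(u)$ and $d(1-u')/d(1-u)$ are at least $c(u'/u)^{1/\gamma}$.
\end{enumerate}
Condition (B$_\gamma$) excludes endpoint singularities stronger than $f(x)\asymp x^{\gamma-1}$. Every log-concave density satisfies (A) and (B$_1$), because $f\circ F^{-1}$ is then concave and positive. Define the truncated information
\[
\cI(x)=\int_x^{1-x}d(u)^{-2}\,du,\qquad 0<x\le1/2 .
\]
Let $K_n$ be the unique root of the following equation, and let $\delta_n$ be the associated rate:
\begin{equation}\label{rate}
K_n^{2s+1}=n\,\cI(K_n/n),\qquad \delta_n=K_n^{-s-1/2}=\{n\,\cI(K_n/n)\}^{-1/2}.
\end{equation}

\begin{theorem}\label{th2}
Assume conditions (i)--(iv) and (A).
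\begin{enumerate}
\item[(a)] Uniformly over $\cN_n$, $\hat\zeta-\zeta_0=O_P(\delta_n)$ and $\tr\hat\Sigma^{(k)}=O_P(\delta_n^2)$.
\item[(b)] If (B$_\gamma$) holds for some $\gamma>1/2$, there is $c>0$ such that, for every unit vector $e$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\ \inf_T\ \sup_{\cN_n}P(|T-e^\T\zeta_0|\ge c\,\delta_n)\ge c .
\end{equation}
The infimum is over all estimators, including those that use $F$, $s$ and the law of $(Z,X)$.
\end{enumerate}
\end{theorem}

The lower bound is for each individual $F$, each design and each linear combination of the coefficients. Within this class, not knowing $F$ or $s$ costs only a constant factor.

\subsection{Strongly singular errors}

The restriction $\gamma>1/2$ cannot be removed. For stronger singularities, a few pairs of observations with nearly equal indices and nearly minimal errors carry more information than all the rest. Close pairs play a similar role in variance estimation with random design [Shen et al.\ (2020)]. The curves of type (2) are included in the library to exploit them.

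\begin{theorem}\label{th3}
Assume conditions (i)--(iv), (A) and (B$_\gamma$) with $0<\gamma\le1/2$. Suppose that the support of $F$ starts at zero, and that $f(x)\asymp x^{\gamma-1}$ and $-f'(x)\asymp x^{\gamma-2}$ as $x\downarrow0$. Let
\[
\delta_n^*=n^{-\{s+1/(1+2\gamma)\}/(1+\gamma s)} .
\]
For every $\nu>0$, $\hat\zeta-\zeta_0=O_P(n^\nu\delta_n^*)$ uniformly over $\cN_n$, and \eqref{lower} holds with $n^{-\nu}\delta_n^*$ in place of $\delta_n$.
\end{theorem}

\subsection{A limit to adaptation}

One would like a single estimator to be rate-optimal for every $F$, with no condition such as (A). For $s>2$ this is impossible. Compton and Valiant (2025) found an obstruction of the same kind in location models.

\begin{theorem}\label{th4}
Assume conditions (i)--(iii) with $s>2$ and independent errors, and let $T_n$ be any sequence of estimators. There are a compactly supported continuous $F$, estimators $T_n^F$ tailored to $F$, and a subsequence along which
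\[
\inf_{\cN_n}P(|T_n^F-\zeta_0|\le n^{-2})\to1
\qquad\text{but}\qquad
\sup_{\cN_n}P\Bigl(|T_n-\zeta_0|\ge\frac{1}{\sqrt n\log n}\Bigr)\ge\frac13 .
\]
\end{theorem}

\section{Examples}\label{sec:ex}

\begin{example}
Let $\ve$ have a gamma distribution with shape $\gamma>0$. Then $d(u)\asymp u^{1/\gamma}$, and (A) and (B$_\gamma$) hold. For $\gamma<2$ we have $\cI(x)\asymp x^{1-2/\gamma}$ as $x\downarrow0$, so $K_n\asymp n^{1/(1+\gamma s)}$. Theorems \ref{th1}--\ref{th3} give the following local minimax rates, all attained by $\hat\zeta$.
\[
\begin{array}{ll}
\hline
\text{Shape}&\text{Rate}\\ \hline
\gamma>2& n^{-1/2}\text{, with the efficient covariance}\\
\gamma=2& (n\log n)^{-1/2}\\
1/2<\gamma<2& n^{-(s+1/2)/(1+\gamma s)}\\
0<\gamma\le1/2& n^{-\{s+1/(1+2\gamma)\}/(1+\gamma s)+o(1)}\\ \hline
\end{array}
\]
\end{example}

\begin{example}
Uniform, exponential and half-normal errors give $\delta_n\asymp n^{-(s+1/2)/(s+1)}$. This is the exponent that Rei\ss\ and Selk (2017) found for boundary functionals. Triangular errors give $(n\log n)^{-1/2}$. For Cauchy errors, where least-squares theory does not apply, $\hat\zeta$ is root-$n$ consistent and efficient.
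\end{example}

\section{Discussion}\label{sec:disc}

When $I(F)=\infty$, we have determined rates but not constants, and in Theorem \ref{th3} only the exponent. Densities with interior jumps are covered by Theorem \ref{th1}, but we have not found their optimal rates. Our design conditions are not nested with those of Liang et al.\ (2010). Finally, the estimator searches a large family of scores and relies on slowly separating scales. It shows what is attainable, and a practical version remains to be developed.

\appendix
\section{Appendix: Proofs of theorems}

The constants $c,C>0$ may depend on $F$, $s$, the design and the reference point, but not on $n$ or on the point of $\cN_n$. Statements are for large $n$. The symbols $E$ and $P$ refer to a new observation, with all fitted quantities held fixed. Expectation over a training subsample is written $E_{\rm tr}$. All subsample sizes lie in $[n/\lambda^3,n]$.

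\subsection{The pilot and one update}

Partition the line into intervals of length $x\le1$, and let $B$ be the one containing $\Lambda_a$. On each interval, every coordinate of $p_a(u)\{E(W|\Lambda_a=u)-E(W|B)\}$ integrates to zero and so is bounded by its variation there. Hence (ii) gives
\begin{equation}\label{bv}
E|E(W|\Lambda_a)-E(W|B)|\le Cx,\qquad P(\inf\nolimits_Bp_a<\kappa)\le C(\kappa+x).
\end{equation}
For a fixed partition, $E(W|B)$ is continuous in probability in $a$. By \eqref{bv}, $E(W|\Lambda_a)\to E(W|\Lambda^\circ)$ in $L^2$ as $a\to a^\circ$. Put $V_a=\{\eta^{\circ\prime}(\Lambda_a)Z_*^\T,X^\T\}^\T$. It follows that $E\Cov(V_a|\Lambda_a)\to D$. Also, with $t=\zeta_0-\zeta$,
\begin{equation}\label{taylor}
\eta(\Lambda_{a_0})+X^\T(\beta_0-\beta)=\eta(\Lambda_a)+V_a^\T t+O\{|t|(|t|^{(s-1)\wedge1}+1/\log n)\}.
\end{equation}

\begin{lemma}\label{lem:pilot}
There is a constant $\mu$ such that, with probability tending to one, $|\check\zeta-\zeta_0|\le n^{-1/5}$ and $E\{\check\eta(\Lambda_a)-\eta(\Lambda_a)-\mu\}^2\le C\lambda^2n^{-2/5}$ whenever $|a-a_0|\le n^{-1/5}$.
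\end{lemma}

\begin{proof}
The function $x\mapsto E[\{1+(\ve-x)^2\}^{1/2}-(1+\ve^2)^{1/2}]$ has a unique minimizer $\mu$ and second derivative at least $c(1+|x|)^{-3}$. The loss is Lipschitz, and the pilot's regression functions have supremum-norm entropy $O(\lambda/x)$ at scale $x$. By Dudley's entropy bound, empirical and population excess risks differ uniformly by $O_P(\lambda^Cn^{-1/2})$. Thus the fitted regression function is at squared $L^2$ distance $O_P(\lambda^Cn^{-1/2})$ from the true one plus $\mu$.

This squared distance is at least $E\Var\{\eta(\Lambda_{a_0})+X^\T(\beta_0-\beta)|\Lambda_a\}$ at $\zeta=\check\zeta$. That quantity is at least $c|\zeta-\zeta_0|^2$ on $\Theta$, by \eqref{taylor} near $\zeta^\circ$ and by (iii) elsewhere. This proves the first claim. The second follows because $\check\eta$ is $\lambda$-Lipschitz.
\end{proof}

Now consider one update. We condition on the earlier subsamples, and assume that the conclusion of Lemma \ref{lem:pilot} holds and that $|t|\le\rho\le n^{-1/5}$. From now on $B$ is the bin containing $U$, and $P(B)$ is its probability.

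By Chernoff's bound, with training probability $1-O(1/n)$, every bin in $\cU$ has $P(B)\ge w/(2\lambda)$, and $\cU$ contains every cell on which $p_a\ge2/\lambda$. We work on this event. Then $P(U\in\cU)\to1$ by \eqref{bv}. A subinterval of $\cU$ of length $n^{-1/10}$ has probability at least $cn^{-1/10}/\lambda$. Lemma \ref{lem:pilot} and the Lipschitz bound therefore give
\begin{equation}\label{sup}
\sup_{\cU}|\check\eta-\eta-\mu|\le C\lambda n^{-1/10},\qquad \sup_{\cU}|\check\eta_1-\eta'|\le1/\ell_3 .
\end{equation}
Define
\[
v=1_{\cU}(U)\{\hat V-E(\hat V|B)\},\qquad R^0=\eta(U)+E(\hat V|B)^\T t+\ve .
\]
The vector $v$ is bounded. Since $\check\eta_1$ is constant on bins, \eqref{bv} and \eqref{sup} give
\begin{equation}\label{v}
E|E(v|U)|\le Cw,\qquad E|v-\widetilde V|^2\to0,\qquad R=R^0+v^\T t+O(\rho/\ell_3)\ \text{ if }U\in\cU .
\end{equation}
For a candidate, put $\varphi=\psi-E(\psi|B)$ and
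\[
\tau=E(\psi^2+r\Xi),\qquad A=E(v^{\otimes2}\dot\psi),\qquad \Omega=E(v^{\otimes2}\varphi^2),\qquad \Sigma=A^{-1}\Omega A^{-1}/m_e .
\]
We have $|\psi|\le1$ and $r\Xi\le1$. For $|x|\le r$,
\begin{equation}\label{env}
|\dot\psi(u,y+x)|\le C\,\Xi(u,y),\qquad |\dot\psi(u,y+x)-\dot\psi(u,y)|\le C\,\Xi(u,y)|x|/r .
\end{equation}

\begin{lemma}\label{lem:val}
In a fresh subsample, with probability $1-O(1/n)$, we have $|\hat v_i-v_i|\le\ell_2^{-1/3}$ for all $U_i\in\cU$, and
\[
|\hat\tau-\tau|+r\|\hat A-A\|+\|\hat\Omega-\Omega\|\le C\tau\ell_2^{-1/3}
\]
for all candidates with $\max(\tau,\hat\tau)\ge\ell_3/(2n)$.
\end{lemma}

\begin{proof}
All the events below have probability $1-O(1/n)$. Each bin in $\cU$ has $mP(B)\ge\ell_2$ and contains a number $N_B\in[\ell_2,\ell_2^3]$ of observations. By Hoeffding's inequality, all the bin averages satisfy $|\bar v_B|\le\ell_2^{-1/3}$. This is the first claim.

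The functions $\psi^2+r\Xi$, $rv^{\otimes2}\dot\psi$ and $v^{\otimes2}\varphi^2$ are bounded and have $L^1$ norm at most $C\tau$. By Bernstein's inequality and a union bound over the candidates, their averages deviate from their means by at most $C\{(\tau\lambda^4/m)^{1/2}+\lambda^4/m\}$. For the stated candidates this implies $\tau\ge\ell_3/(4n)$, and the deviations are at most $\tau\ell_3^{-1/3}$.

Replacing $v$ by $\hat v$ costs $C\tau\ell_2^{-1/3}$. It remains to replace $\varphi_i$ by $\hat\varphi_i=\varphi_i-\bar\varphi_B$. Given the bin memberships, the variables $N_B\bar\varphi_B^2$ are independent and bounded by $4\ell_2^3$. Their means sum to $\sum_BE(\varphi^2|B)\le m\tau/\ell_2$. Bernstein's inequality gives, for all the stated candidates,
\[
\sum_BN_B\bar\varphi_B^2\le2m\tau/\ell_2+C\ell_2^3\lambda^4\le3m\tau/\ell_2 .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

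We work also on this event for the validation subsample. It has two consequences. First, for an admissible candidate, the eigenvalues of $rA$ and $\Omega$ lie in $[\tau/(2\ell_1),C\tau]$. Hence those of $\Sigma$ are within a factor $\ell_1^C$ of $r^2/(m_e\tau)$, and $\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}\to\Id$. Second, a candidate satisfies \eqref{adm} whenever
\begin{equation}\label{popadm}
r\ge\ell_3\rho,\qquad n\tau\ge2\ell_3,\qquad rA\succeq(2\tau/\ell_1)\Id,\qquad \Omega\succeq(2\tau/\ell_1)\Id .
\end{equation}

\begin{lemma}\label{lem:step}
For the selected candidate, let $\psi^0=\psi(U,R^0)$, $\varphi^0=\psi^0-E(\psi^0|B)$ and $\phi=A^{-1}\{v\varphi^0-E(v\varphi^0)\}$. Then $\Sigma^{-1/2}\Cov(\phi)\Sigma^{-1/2}/m_e\to\Id$. Moreover, with probability at least $1-1/\ell_1$ over the estimation subsample,
\[
|\zeta^+-\zeta_0-P_{m_e}\phi|\le\ell_2^{-1/5}\{\rho+(\tr\Sigma)^{1/2}\}.
\]
\end{lemma}

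\begin{proof}
Write $m=m_e$. By \eqref{env}, $E(\varphi-\varphi^0)^2\le E(\psi-\psi^0)^2\le C\rho^2E\Xi^2\le C\tau/\ell_3^2$. Since $\psi^0$ is a bounded function of $(U,\ve)$, \eqref{v} gives
\begin{equation}\label{bias}
\sum_BP(B)|E(v\varphi^0|B)|\le E|E(v|U)|\le Cw .
\end{equation}
Thus $\Cov(v\varphi^0)=\Omega+O(\tau/\ell_3)$, which proves the first claim.

By \eqref{v}, \eqref{env} and Lemma \ref{lem:val}, we have $\psi_i-\psi^0_i=\dot\psi_i\hat v_i^\T t+O(\Xi_i\rho\ell_2^{-1/3})$. Applying Lemma \ref{lem:val} to the estimation subsample yields
\[
S=At+P_m(v\varphi^0)-\frac1m\sum_BN_B\bar v_B\bar\varphi_B^0+O(\rho\ell_2^{-1/3}\tau/r).
\]
Given the bin memberships, the terms of the sum are independent. The term for a nonempty bin has mean $E(v\varphi^0|B)$. Expanding the square, and using that $v$ is bounded and that both factors are centered, shows that its second moment is at most $CE\{(\varphi^0)^2|B\}$. Now use $mP(B)\ge\ell_2$ and \eqref{bias}. The sum divided by $m$, plus $E(v\varphi^0)$, has second moment at most
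\[
Cw^2+C\tau/(m\ell_2)\le C\tau/(m\ell_2).
\]
By Chebyshev's inequality, with probability at least $1-1/\ell_1$,
\[
S=A(t+P_m\phi)+O\{\rho\ell_2^{-1/3}\tau/r+\ell_1(\tau/m)^{1/2}\ell_2^{-1/2}\},\qquad |P_m\phi|\le\ell_1(\tr\Sigma)^{1/2}.
\]
Finally, $\zeta^+-\zeta_0=\hat A^{-1}S-t$, $\|\hat A^{-1}\|\le C\ell_1r/\tau$ and $\|\hat A^{-1}A-\Id\|\le C\ell_1\ell_2^{-1/3}$. The result follows, since all powers of $\ell_1$ are negligible compared with any positive power of $\ell_2$.
\end{proof}

If $\SE\le\rho/\ell_1$, Lemma \ref{lem:step} and Chebyshev's inequality give $|\zeta^+-\zeta_0|\le\rho/2$ with probability $1-O(1/\ell_1)$. Since $\lambda^2/\ell_1\to0$, the bound $|\zeta-\zeta_0|\le\rho$ holds at all the updates with probability tending to one. We will also use the following observation.

\medskip\noindent
\emph{Halving principle.} Let $\rho^*\ge n^{-C}$. Suppose that, whenever $\rho>\rho^*$, an admissible candidate with $\SE\le\rho/\ell_1$ exists with conditional probability at least $1/2$. Then the final radius is at most $\rho^*$ with probability tending to one. Indeed, only $O(\lambda)$ successes are needed in $\lambda^2$ trials.

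\subsection{Proof of Theorem \ref{th1}}

By Huber (1981, Section 4.4), $I(F)$ is the supremum of $(\int\psi_0'dF)^2/\int\psi_0^2dF$ over compactly supported $C^1$ functions with $\int\psi_0^2dF>0$. Each such function can be approximated uniformly, together with its derivative, by finite sums of terms $c_j\chi\{(y-b_j)/r_j\}$ with dyadic rational parameters. To see this, convolve $\psi_0'$ with a rescaled $\chi'$ and take Riemann sums.

Fix $0<I'<I(F)$. There is therefore such a sum $\psi_0$, with $\sum|c_j|\le1$, for which
\[
E\psi_0'(\ve-\mu)>0,\qquad \{E\psi_0'(\ve-\mu)\}^2>I'\Var\psi_0(\ve-\mu)>0 .
\]
The variance can be made positive by a small perturbation, because $F$ is not a point mass. Consider the candidate $1_{\cU}(u)\psi_0\{y-\check\eta(u)\}$. By \eqref{sup} and \eqref{v},
\[
A\to D\,E\psi_0'(\ve-\mu),\qquad \Omega\to D\Var\psi_0(\ve-\mu),
\]
and $r$ and $\tau$ are of order one. It satisfies \eqref{popadm}, and its $\SE$ is of order $m_e^{-1/2}$. The halving principle gives a final radius $\rho\le\ell_1^2n^{-1/2}$, so this candidate is also admissible in the final update. As $I'$ is arbitrary, the selected candidate satisfies
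\begin{equation}\label{eff}
m_e\tr\hat\Sigma\le\tr D^{-1}/I(F)+o_P(1).
\end{equation}

In the final update $\rho\le\ell_1^3\SE$. The remainder in Lemma \ref{lem:step} is therefore negligible compared with the square root of the smallest eigenvalue of $\Sigma$. Also,
\[
|\Sigma^{-1/2}\phi|/m_e\le C\ell_1^{1/2}(m_e\tau)^{-1/2}\to0 .
\]
Lindeberg's theorem, applied conditionally on the first half of the data, proves (a). Part (c) follows from (a) and \eqref{eff}.

For (b), let $\dot l=-f'/f$ and $\phi^*=D^{-1}\widetilde V\dot l(\ve)/I(F)$. Integration by parts in $\ve$ and \eqref{env} give
\[
E\{\phi\,v^\T\dot l(\ve)\}=A^{-1}E\{v^{\otimes2}\dot\psi(U,R^0)\}=\Id+O(\ell_1/\ell_3).
\]
By \eqref{eff}, $E|\phi|^2=O_P(1)$, so \eqref{v} allows us to replace $v$ by $\widetilde V$ on the left. Hence
\[
E|\phi-\phi^*|^2=E|\phi|^2-\tr D^{-1}/I(F)+o_P(1)=o_P(1).
\]
Each $\hat\zeta^{(k)}-\zeta_0$ is thus the average of $\phi^*$ over one half of the data, up to $o_P(n^{-1/2})$, and $m_e\hat\Sigma^{(k)}\to\Cov(\phi^*)$. Averaging the two expansions proves (b).

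\subsection{Proof of Theorem \ref{th2}(a)}

Let $G(x)=F^{-1}\{1/(1+e^{-x})\}$, so that $G'(x)=d\{1/(1+e^{-x})\}$. By (A), $\log G'$ is Lipschitz, with constant $\Gamma$ say. For small $x$, it follows that
\begin{equation}\label{sum}
\cI(x)\asymp\sum_{j\ge0:\,u_j\ge x}u_j\{G'(-j)^{-2}+G'(j)^{-2}\},
\end{equation}
and consecutive terms have bounded ratios. Consequently $\cI(x)\le x^{-C}$, and $\cI(yx)\ge cy^{-C}\cI(x)$ for $1\le y\le1/(4x)$. Together with \eqref{rate}, this gives
\begin{equation}\label{K}
cn^{1/(2s+1)}\le K_n\le n^{1-c},\qquad G'(\pm j)\ge cK_n^{-s}\quad\text{if }u_j\ge K_n/n .
\end{equation}

We describe the lower tail. The upper tail is handled by reflection, using the curves of type (3) and negative $c_j$ and $r_j$. Put $Q_j=G(-j)$, $d_j=G'(-j)$ and $c_0=e^{-\Gamma}/5$. For $|x|\le5c_0d_j$, the point $Q_j+x$ lies between $G(-j-1)$ and $G(-j+1)$. Hence
\begin{equation}\label{loc}
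F(Q_j+x)\asymp u_j,\qquad 1-F(Q_j+x)\ge c,\qquad f(Q_j+x)\asymp u_j/d_j .
\end{equation}
Let $\hat g_j$ be the curve of type (1) with level $u_j$, degree $k=\lceil s\rceil-1$ and block length $h$. Divide each block into $2^{k'}$ equal parts, where $k'$ is the smallest integer with $2^{k'}\ge8k^2$.

\begin{lemma}\label{lem:q}
(a) $E_{\rm tr}P\{R\le\hat g_j(U)\}\le u_j+C/(mh)$.

(b) Suppose that each part of a block $H$ has probability at least $\kappa\le1$ times its length, and that $h^s+\rho\le c\kappa d_j$ for a small enough constant $c$. With probability at least $1-C\exp(-c\kappa^2mhu_j)$,
\begin{equation}\label{good}
\sup_H|\hat g_j-\eta-Q_j|\le c_0d_j,\qquad \sup_H|\hat g_j'-\eta'|\le Cd_j/h .
\end{equation}
\end{lemma}

\begin{proof}
(a) We use an exchangeability argument from conformal prediction [see Gibbs, Cherian and Cand\`es (2025)]. Let $g^+$ be a fit to the training points and the new point, chosen symmetrically. If $g^+(U)<R\le\hat g_j(U)$, some convex combination of $g^+$ and $\hat g_j$ passes through the new point. By convexity it has a smaller total loss than $g^+$, which is impossible. So $R\le\hat g_j(U)$ implies $R\le g^+(U)$. Optimality of the intercepts leaves at most $u_j(m+1)$ points strictly below $g^+$. Almost surely, at most $k+1$ points in each of the $O(1/h)$ blocks lie on it. Exchangeability proves (a).

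(b) Let $g^*$ be $Q_j$ plus the Taylor polynomial of $\eta$ on $H$. Then $e_i=R_i-g^*(U_i)$ equals $\ve_i-Q_j$ plus a function of the covariates of size $O(h^s+\rho)$. Put $\Delta=c_0d_j/2$. Suppose that $\sup_H|\hat g_j-g^*|>\Delta$, and let $\pi$ be $\hat g_j-g^*$ divided by this supremum. By convexity of the check loss along the ray from $g^*$ to $\hat g_j$,
\[
0\ge\sum_{U_i\in H}\pi(U_i)[1\{e_i<\Delta\pi(U_i)\}-u_j].
\]
By Markov's inequality for polynomials, $\pi\ge1/2$ or $\pi\le-1/2$ throughout one of the parts of $H$. The right side is therefore at least
\[
\sum_{U_i\in H}\pi(U_i)(1\{e_i<0\}-u_j)+\tfrac12\min\#\{i:\ U_i\in\text{part},\ 0<\pm e_i<\Delta/2\},
\]
where the minimum is over parts and signs. By \eqref{loc}, each count has mean at least $c\kappa mhu_j$. Expand $\pi$ in the $k+1$ monomials rescaled to $H$; its coefficients are bounded. For each monomial, the first sum has mean $O\{mhu_j(h^s+\rho)/d_j\}$ and variance $O(mhu_j)$. Bernstein's inequality shows that, with the stated probability, the last display is positive for all $\pi$. Hence $\sup_H|\hat g_j-g^*|\le\Delta$. Markov's inequality for polynomials gives the bound on the derivative.
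\end{proof}

The next lemma combines quantile levels in the manner of composite quantile regression [Zou and Yuan (2008)].

\begin{lemma}\label{lem:oracle}
For each $\nu>0$ there is a constant $M\ge1$ with the following property. Let $\cJ$ be a nonempty set of $j\ge0$ such that $u_j\ge M^2K_n/m$ and $d_j\ge\ell_3^2\rho$, and put $\cI_\cJ=\sum_{\cJ}u_jd_j^{-2}$. With probability at least $1-\nu$, some candidate satisfies \eqref{popadm} and $\tr\Sigma\asymp1/(m_e\cI_\cJ)$. The constants depend on $\nu$ but not on $\cJ$.
\end{lemma}

\begin{proof}
Take $h\approx1/(MK_n)$, $\bar c=\min_\cJ d_j/\lambda$, $c_j\approx\bar c/d_j$ and $r_j\approx c_0d_j$. Use
\[
\psi=1_{\cU}(u)\sum_{j\in\cJ}c_j\chi_j,\qquad \chi_j=\chi\{(y-\hat g_j(u))/r_j\}.
\]
Here $r\asymp\lambda\bar c$. The $j$th terms of $\psi$ and $\Xi$ vanish above $\hat g_j$. Since $\min(u_i,u_j)\le C(u_iu_j)^{1/2}e^{-|i-j|/2}$, Lemma \ref{lem:q}(a) gives
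\[
E_{\rm tr}E\psi^2\le C\sum_{i,j}c_ic_j\min(u_i,u_j)\le C\bar c^2\cI_\cJ,\qquad E_{\rm tr}E\Xi\le C\bar c\,\cI_\cJ .
\]
By Markov's inequality, with probability at least $1-\nu/3$,
\begin{equation}\label{up}
\|A\|\le C\bar c\,\cI_\cJ,\qquad \|\Omega\|\le CE\psi^2\le C\bar c^2\cI_\cJ,\qquad \tau\le C\lambda\bar c^2\cI_\cJ .
\end{equation}

Fix a small $\kappa$. Let $\cU_j\subset\cU$ be the union of the blocks that satisfy \eqref{good} and lie in a cell on which $p_a\ge\kappa$. For $M$ large, \eqref{K} shows that Lemma \ref{lem:q}(b) applies to all blocks in such cells. With \eqref{bv}, we get
\[
E_{\rm tr}P(U\notin\cU_j)\le C\kappa+Ce^{-c\kappa^2M}+o(1).
\]
Choose $\kappa$, and then $M$. By Markov's inequality, with probability at least $1-\nu/3$, the average of $P(U\notin\cU_j)$ with weights $u_jd_j^{-2}/\cI_\cJ$ is as small as we please. Since $Ev^{\otimes2}\to D$, this gives
\[
\sum_{j\in\cJ}u_jd_j^{-2}E\{v^{\otimes2}1(U\in\cU_j)\}\succeq\cI_\cJ D/2 .
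\]
If $U\in\cU_j$, then \eqref{loc} gives $E(\dot\chi_j|Z,X)\ge cu_j/d_j$ and $\Var(\chi_j|Z,X)\ge cu_j$. All the $\chi_j$ are nondecreasing in $\ve$, so their derivatives and conditional covariances are nonnegative. As $E(\varphi^2|Z,X)\ge\Var(\psi|Z,X)$, we obtain
\[
A\succeq c\bar c\,\cI_\cJ\Id,\qquad \Omega\succeq c\bar c^2\cI_\cJ\Id .
\]
Finally, $n\tau\ge cn\bar c^2\cI_\cJ\ge cK_n/\lambda^2$. These bounds and \eqref{up} prove the lemma.
\end{proof}

Call $j$ \emph{usable} if $u_j\ge M^2K_n/m$. Consider a preliminary update with $\rho>\ell_1^2\delta_n$, and take $\nu=1/4$. There are two cases.

\emph{Case 1: in one of the tails, some usable $j$ has $d_j<\ell_3^2\rho$.} The first such $j$ is positive, because $d_0\asymp1$. Take $\cJ=\{j-1\}$. Then $d_{j-1}\asymp\ell_3^2\rho$, so $\SE\le C\ell_3^2\rho K_n^{-1/2}\le\rho/\ell_1$.

\emph{Case 2: there is no such $j$.} Let $\cJ$ consist of all usable $j$ in the tail with the larger $\cI_\cJ$. By \eqref{sum}, $\cI_\cJ\ge\lambda^{-C}\cI(K_n/n)$, so $\SE\le\lambda^C\delta_n\le\rho/\ell_1$.

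The halving principle now gives a final radius $\rho\le\ell_1^2\delta_n$. In the final update, $\ell_3^2\rho=o(K_n^{-s})$, so \eqref{K} puts us in Case 2, for any fixed $\nu$. Here $m\asymp m_e\asymp n$, and hence $\cI_\cJ\asymp\cI(K_n/n)$ and $\SE\asymp\delta_n$. This candidate also satisfies $\SE\ge\rho/\ell_1^3$. Thus the selected candidate has $\SE\le C\delta_n$ with probability at least $1-\nu-o(1)$. Theorem \ref{th1}(a) completes the proof.

\subsection{Proof of Theorem \ref{th2}(b)}\label{app:lower}

We prove a more general statement. Assume (A) and (B$_\gamma$) for some $\gamma>0$, and let $1<\theta\le2$ with $\theta<1+2\gamma$. Write $K=K_n$. We show that \eqref{lower} holds with
\[
\delta=K^{-s-1/\theta}
\]
in place of $\delta_n$. Taking $\theta=2$ gives Theorem \ref{th2}(b). The tool is a van Trees inequality along a vector field [see Gill and Levit (1995)], with a field that depends on the data through auxiliary labels.

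\emph{Step I: labels.} Let $\omega$ be smooth and supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\omega^2(x-j)=1$. Attach to each error a label $\iota$ with $P(\iota=j|\ve)=\omega^2\{G^{-1}(\ve)-j\}$, and reveal the labels to the estimator. Then $P(\iota=j)\asymp e^{-|j|}$. Given $\iota=j$, the error has a Lipschitz density $f^{(j)}$ proportional to $f\omega^2(G^{-1}-j)$. By (A), its Fisher information is at most $CG'(j)^{-2}$.

Define the precision $\varpi=K^{-2s}G'(\iota)^{-2}$. By \eqref{rate} and \eqref{sum}, the labels with $e^{-|\iota|}\ge K/n$ have $\varpi\le C$ and contribute at most $CK/n$ to $E\varpi$. For the other labels, (B$_\gamma$) gives $\varpi\le C(Ke^{|\iota|}/n)^{2/\gamma}$. Hence
\begin{equation}\label{prec}
E\min(\varpi,1)\le CK/n,\qquad P(\varpi>y)\le C(K/n)y^{-\gamma/2}\quad(y\ge1).
\end{equation}

\emph{Step II: a local interpolation cost.} Fix $a$ and an integer $l$. The $l$th window consists of the observations with $|z_{il}|<1$, where $z_{il}=K\Lambda_{a,i}-l$. For a large fixed integer $k$, let
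\begin{equation}\label{cost}
\cC_l=\sup_{\max|x_i|\le1}\ \min_{\deg\pi<k}\Bigl[|\pi|^2+\sum_{|z_{il}|<1}\varpi_i\{x_i-\pi(z_{il})\}^2\Bigr],
\end{equation}
where $|\pi|$ is the Euclidean norm of the coefficients of the polynomial $\pi$. We claim that $E\cC_l^{\theta/2}\le C$.

Adding points to the window increases $\cC_l$, and $p_a$ is bounded. We may therefore suppose that each observation enters the window with probability $C/K$, at a uniform position independent of its precision. Order the precisions in the window decreasingly, breaking ties by index, and put $L_j=1+\sum_{i>j}\varpi_{(i)}$. By \eqref{prec}, the window sum of $\min(\varpi_i,1)$ has bounded moments of every order, and $P(\varpi_{(j+1)}>y)\le Cy^{-(j+1)\gamma/2}$. Since
\[
L_j\le1+\max(1,\varpi_{(j+1)})\sum_i\min(\varpi_i,1),
\]
$L_j$ has bounded moments of every order below $(j+1)\gamma/2$.

Taking $\pi$ constant and equal to $x_i$ at the most precise point gives $\cC_l\le4L_1$. Interpolating the $k$ most precise points, or all points if there are fewer, gives $\cC_l\le C\Pi^{-2}L_k$. Here $\Pi=\min_i\prod_{j\ne i}|z_{il}-z_{jl}|$ is taken over those points. Given the precisions, $E\Pi^{-\theta_1}\le C$ for each $\theta_1<1$. Choose $\theta_1\in(0,1)$ with $\theta-\theta_1<2\gamma$. Then
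\[
E\cC_l^{\theta/2}\le CE\{\Pi^{-\theta_1}L_k^{\theta_1/2}L_1^{(\theta-\theta_1)/2}\}\le CE\{L_k^{\theta_1/2}L_1^{(\theta-\theta_1)/2}\}\le C,
\]
by H\"older's inequality, once $k$ is large enough.

\emph{Step III: the prior.} Let $\zeta_0=\zeta^\circ+te$ and
\[
\eta(u)=\eta^\circ(u)+c_1K^{-s}\sum_l\omega^2(Ku-l)\,\xi_l(Ku-l).
\]
The sum is over the $O(K)$ windows that meet the range of the index, and the $\xi_l$ are polynomials of degree below $k$. Their coefficients and $t/\delta$ are independent, with density $\cos^2(\pi x/2)$ on $[-1,1]$. For small $c_1$, the prior is supported in $\cN_n$.

Condition on the covariates and labels. Let $\mathsf p(t,\xi,Y)$ be the joint density, and let $x_i$ be the derivative in $t$ of the $i$th regression value. Thus $x_i=e^\T\{\eta'(\Lambda_{a_0,i})Z_{*i}^\T,X_i^\T\}^\T$. It is bounded and affine in $\xi$, with slopes $O(K^{1-s})$. For an observation in window $l$, it involves only $\xi_{l-1}$, $\xi_l$ and $\xi_{l+1}$.

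Let $\pi_l$ be the minimizer in \eqref{cost} for these $x_i$ and $a=a_0$. It is linear in $(x_i)$, so its coefficients and their derivatives in $\xi_l$ are $O(\cC_l^{1/2})$. Put $\mathsf v_l=-K^s\pi_l/c_1$ and
\[
\cS=\Bigl\{\partial_t\mathsf p+\sum_l\operatorname{div}_{\xi_l}(\mathsf v_l\mathsf p)\Bigr\}\Big/\mathsf p
=\cS_0+\sum_l\cS_l'+\sum_i\Bigl\{x_i-\sum_l\omega^2(z_{il})\pi_l(z_{il})\Bigr\}\dot l_i .
\]
Here $\cS_0$ is the score of the prior of $t$, and $\dot l_i=-(\log f^{(\iota_i)})'(\ve_i)$. The term $\cS_l'$ is $\operatorname{div}_{\xi_l}\mathsf v_l$ plus the inner product of $\mathsf v_l$ with the prior score of $\xi_l$.

We have $E\cS_0^2\le C\delta^{-2}$. Now condition also on $t$. Each $\cS_l'$ integrates to zero in $\xi_l$, does not involve $\xi_{l'}$ for $|l'-l|\ge2$, and has second moment at most $CK^{2s}\cC_l$. The $\dot l_i$ are independent and centered, with variances at most $CK^{2s}\varpi_i$. By convexity,
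\[
\Bigl\{x_i-\sum_l\omega^2(z_{il})\pi_l(z_{il})\Bigr\}^2\le\sum_l\omega^2(z_{il})\{x_i-\pi_l(z_{il})\}^2 .
\]
So the conditional second moment of $\cS-\cS_0$ is at most $CK^{2s}\sum_l\cC_l$. Because $\theta\le2$, Jensen's inequality and Step II give, unconditionally,
\[
E|\cS|^\theta\le C\delta^{-\theta}+CK^{s\theta}\sum_lE\cC_l^{\theta/2}\le C\delta^{-\theta}.
\]

Let $T$ be an estimator of $t$, which we may truncate to $[-\delta,\delta]$. Integration by parts in $t$ and $\xi$ gives $E\{(T-t)\cS\}=1$. No derivative of $\mathsf v_l$ in $t$ is involved. By H\"older's inequality, the $L^{\theta/(\theta-1)}$ norm of $T-t$ is at least $c\delta$. Since $|T-t|\le2\delta$, it follows that $P(|T-t|\ge c\delta)\ge c$ under the prior, with a smaller $c$. This proves the claim.

\subsection{Proof of Theorem \ref{th3}}

The assumptions give $d_j\asymp Q_j\asymp u_j^{1/\gamma}$ in the lower tail, and (B$_\gamma$) controls the upper tail. So $K_n\asymp n^{1/(1+\gamma s)}$ and
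\[
\delta_n^*\asymp K_n^{-s-1/(1+2\gamma)},\qquad n^2K_n^{s-1}\asymp(\delta_n^*)^{-(1+2\gamma)} .
\]
The lower bound follows from Section \ref{app:lower} by taking $\theta$ close to $1+2\gamma$. For $\gamma=1/2$, the upper bound is Theorem \ref{th2}(a). Let $\gamma<1/2$, and consider an update with $\rho\le\ell_1^2\delta_n$. Let $r$ be a power of two with
\[
\max(\ell_3\rho,\ell_3^2\delta_n^*)\le r\le\ell_4\delta_n .
\]

Take $h\approx1/(\lambda^2K_n)$ and a level $u_j\asymp\lambda^6/(mh)$. Apply Lemma \ref{lem:q}(b), with $\kappa=1/(2\lambda)$, to every block whose bins all have $P(B)\ge w/(2\lambda)$. With probability $1-O(1/n)$, \eqref{good} then holds on all blocks in $\cU$. On these blocks,
\[
|\hat g_j'-\eta'|\le\lambda^CK_n^{1-s},\qquad \hat g_j-\eta\asymp Q_j,\qquad r=o(Q_j).
\]
Let $g$ be the curve of type (2) built from $\hat g_j$ with $h'\approx rK_n^{s-1}/\ell_1$. For an interval $H'\subset\cU$ of this length, let $\ve_{H'}$ be the smallest training error in $H'$. Where $g$ is defined, $\ve_{H'}\le CQ_j\to0$ and
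\[
g=\eta+\ve_{H'}+o(r)\quad\text{on }H'.
\]
Moreover, $g$ is defined on $H'$ whenever $\ve_{H'}\le r$.

Use the candidate $\psi=1_{\cU}(u)\psi_0[\{y-g(u)\}/r]$, where $\psi_0(x)=\{\chi(x-5)-\chi(x-6)\}/2$. The function $\psi_0$ is nonnegative and supported in $[3,5]$. Suppose that $U\in H'$ and $g$ is defined there. The assumptions on $f$ and $f'$, with an integration by parts, give
\[
E(\psi^2+r\Xi|Z,X)\le Cr(r+\ve_{H'})^{\gamma-1},\qquad E(\dot\psi|Z,X)\ge0 .
\]
If also $\ve_{H'}\le r$, then $rE(\dot\psi|Z,X)$ and $\Var(\psi|Z,X)$ are both at least $cr^\gamma$.

Put $\varrho=mh'r^\gamma$, which tends to zero. Bound the contribution of each interval by a sum over its training points. Then $\tau$ is bounded by a variable whose training mean is at most
\[
Cmh'r\int_0^\infty(r+x)^{\gamma-1}x^{\gamma-1}dx\le C\varrho r^\gamma .
\]
The integral converges because $\gamma<1/2$.

For a lower bound, keep the intervals $H'$ lying in cells on which $p_a\ge\kappa$, for a small constant $\kappa$. These cells are in $\cU$, and on them $v$ does not otherwise depend on the training subsample. The events $\{\ve_{H'}\le r\}$ are negatively correlated and have probabilities of order $\varrho$. Consider the random matrix
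\[
\sum_{H'}1(\ve_{H'}\le r)\,E\{v^{\otimes2}1(U\in H')\}.
\]
By \eqref{bv} and \eqref{v}, its mean is at least $c\varrho\,\Id$. Each of its quadratic forms has variance $O(\varrho h')$, which is $o(\varrho^2)$ because $mr^\gamma\to\infty$. So it is at least $c\varrho\,\Id$ with probability tending to one.

Thus, with probability at least $1-\nu'$ for any fixed $\nu'>0$, the number $\tau$ and all eigenvalues of $rA$ and $\Omega$ are of order $\varrho r^\gamma$. Since
\[
m\varrho r^\gamma\asymp(m/n)^2(r/\delta_n^*)^{1+2\gamma}/\ell_1,
\]
\eqref{popadm} holds, and
\[
c\,r(r/\delta_n^*)^{-1/2-\gamma}\le\SE\le\ell_1\,r(r/\delta_n^*)^{-1/2-\gamma}.
\]

In a preliminary update with $\ell_3^2\delta_n^*<\rho\le\ell_1^2\delta_n$, take $r\approx\ell_3^2\rho$. Then $\SE\le C\ell_1\ell_3^{-4\gamma}\rho\le\rho/\ell_1$. Larger radii were treated in the proof of Theorem \ref{th2}(a). By the halving principle, the final radius is at most $\ell_3^2\delta_n^*$.

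In the final update take $r\approx\ell_4\delta_n^*$. Then $c\ell_4^{1/2-\gamma}\delta_n^*\le\SE\le\ell_4\delta_n^*$, so this candidate is admissible. Theorem \ref{th1}(a) gives $\hat\zeta-\zeta_0=O_P(\ell_4\delta_n^*)$, and $\ell_4=n^{o(1)}$.

\subsection{Proof of Theorem \ref{th4}}

\emph{Step I: a random error distribution.} Let $F_1$ have a smooth density supported in $[-1,1]$ with finite Fisher information. Put $w_0=1$, choose integers $n_k$ with $\log\log n_k\ge1/w_{k-1}$, and set
\[
N_k=\lceil n_k^2\log n_k\rceil,\qquad w_k=n_k^{-2}(\log n_k)^{-3}.
\]
Given $F_k$, draw $N_k$ independent points from it. Let $F_{k+1}$ be their empirical distribution convolved with $F_1$ rescaled to $[-w_k,w_k]$. The density of $F_k$ is at most $C/w_{k-1}$, and $I(F_k)\le C/w_{k-1}^2$.

By the Dvoretzky--Kiefer--Wolfowitz inequality, almost surely $\|F_{k+1}-F_k\|_\infty\le n_k^{-1/2}$ for large $k$. So $F_k$ converges uniformly to a continuous $F$, and $N_k\|F-F_{k+1}\|_\infty\to0$. The support of $F$ lies within $2w_k$ of the points drawn at stage $k$.

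\emph{Step II: $T_n$ is slow.} Let $n=n_k$ and $l\ge k$. Given $F_l$, the average of the product measure $F_{l+1}^{n}$ is within total variation $n^2/N_l+Cnw_l/w_{l-1}$ of $F_l^{n}$. The first term covers drawing the same point twice, and the second covers the convolution. These bounds sum over $l\ge k$ to $o(1)$. Total variation is lower semicontinuous under weak convergence, so the averages of $F^{n}$ and $F_k^{n}$ differ by $o(1)$.

Take $\eta=\eta^\circ$ and $\zeta^\pm=\zeta^\circ\pm e/(\sqrt n\log n)$ for a unit vector $e$. With errors from $F_k$, the two laws of the sample have squared Hellinger distance at most $CI(F_k)/(\log n)^2\to0$. Let $\Delta_k(F)$ be the average over the two signs of $P\{|T_n-\zeta^\pm|\ge1/(\sqrt n\log n)\}$ under errors from $F$. It follows that $\Delta_k(F)$ has mean at least $1/2-o(1)$. By Fatou's lemma, $\limsup_k\Delta_k(F)>1/3$ with positive probability.

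\emph{Step III: a tailored estimator is fast.} Drop the index $k$. Let $y_1,\ldots,y_N$ be the points drawn at stage $k$, and let $\mathcal Y$ be their $3w$-neighborhood. We claim that almost surely, for large $k$,
\begin{equation}\label{shift}
P(\ve+x\in\mathcal Y)\le1/4\qquad\text{for all }|x|\ge5w .
\end{equation}
For a multiple $x$ of $w$, mark $i$ if $y_i$ is within $10w$ of $y_j$ or $y_j\pm x$ for some $j<i$. Given the earlier points, this has probability at most $CNw_k/w_{k-1}\to0$. Only $O(1/w)$ multiples are relevant. By Chernoff's bound and the Borel--Cantelli lemma, eventually at most $N/10$ indices are marked for each of them.

Suppose that $|y_i+x-y_j|\le5w$ for some $j\ne i$. Then $i$ or $j$ is marked, and each $j$ is matched in this way with at most one unmarked $i$. So there are at most $N/5$ such indices $i$. Rounding a general $x$ to a multiple of $w$ proves \eqref{shift} for $F_{k+1}$, with the bound $1/5$. Step I transfers it to $F$.

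The regression functions of $\cN_n$ have a $w$-net in the supremum norm, drawn from $\cN_n$, whose cardinality has logarithm $O(w^{-1/s})$. This is $o(n)$ because $s>2$. Let $T_n^F$ be the coefficient vector of a member of the net whose residuals all lie in $\mathcal Y$. The member nearest the truth qualifies.

Consider a member with $|t|=|\zeta_0-\zeta|>n^{-2}$. By \eqref{taylor}, its regression function differs from the true one by $V_a^\T t-g(\Lambda_a)+o(|t|)$ for some function $g$. Truncate $g$ at $\pm|t|\sup|V_a|$. This does not increase $|V_a^\T t-g|$, and leaves a variable bounded by $C|t|$ with second moment at least $t^\T E\Cov(V_a|\Lambda_a)t\ge c|t|^2$. So, with probability at least $c$, the two regression functions differ by at least $c|t|\ge5w$. By \eqref{shift}, this member qualifies with probability at most $(1-3c/4)^n$. A union bound shows that $|T_n^F-\zeta_0|\le n^{-2}$ with probability tending to one, uniformly over $\cN_n$.

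Any realization of $F$ for which the conclusions of Steps II and III both hold proves the theorem.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bickel, P. J. (1982). On adaptive estimation. \emph{Ann. Statist.} \textbf{10} 647--671.
\item Carroll, R. J., Fan, J., Gijbels, I. and Wand, M. P. (1997). Generalized partially linear single-index models. \emph{J. Amer. Statist. Assoc.} \textbf{92} 477--489.
\item Compton, S. and Schramm, T. (2026). Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402.
\item Compton, S. and Valiant, G. (2025). Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730.
\item Cs\"org\H{o}, M. and R\'ev\'esz, P. (1978). Strong approximations of the quantile process. \emph{Ann. Statist.} \textbf{6} 882--894.
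\item Gibbs, I., Cherian, J. J. and Cand\`es, E. J. (2025). Conformal prediction with conditional guarantees. \emph{J. R. Stat. Soc. Ser. B} \textbf{87}.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli} \textbf{1} 59--79.
\item Hall, P. and Van Keilegom, I. (2009). Nonparametric ``regression'' when errors are positioned at end-points. \emph{Bernoulli} \textbf{15} 614--633.
\item Huber, P. J. (1981). \emph{Robust Statistics}. Wiley, New York.
\item Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of single-index models. \emph{J. Econometrics} \textbf{58} 71--120.
\item Jirak, M., Meister, A. and Rei\ss, M. (2014). Adaptive function estimation in nonparametric regression with one-sided errors. \emph{Ann. Statist.} \textbf{42} 1970--2002.
\item Kao, Y.-C., Xu, M. and Zhang, C.-H. (2024). Choosing the $p$ in $L_p$ loss: Adaptive rates for symmetric mean estimation. In \emph{Proceedings of the 37th Conference on Learning Theory}.
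\item Koenker, R. and Bassett, G. (1978). Regression quantiles. \emph{Econometrica} \textbf{46} 33--50.
\item Kuchibhotla, A. K. and Patra, R. K. (2020). Efficient estimation in single index models through smoothing splines. \emph{Bernoulli} \textbf{26} 1587--1618.
\item Liang, H., Liu, X., Li, R. and Tsai, C.-L. (2010). Estimation and testing for partially linear single-index models. \emph{Ann. Statist.} \textbf{38} 3811--3836.
\item Rei\ss, M. and Selk, L. (2017). Efficient estimation of functionals in nonparametric boundary models. \emph{Bernoulli} \textbf{23} 1022--1055.
\item Schick, A. (1993). On efficient estimation in regression models. \emph{Ann. Statist.} \textbf{21} 1486--1521.
\item Shen, Y., Gao, C., Witten, D. and Han, F. (2020). Optimal estimation of variance in nonparametric regression with random design. \emph{Ann. Statist.} \textbf{48} 3589--3618.
\item Speckman, P. (1988). Kernel smoothing in partial linear models. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{50} 413--436.
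\item Wang, Q. and Gao, C. (2026). Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.
\item Xia, Y. and H\"ardle, W. (2006). Semi-parametric estimation of partially linear single-index models. \emph{J. Multivariate Anal.} \textbf{97} 1162--1184.
\item Xu, J., Jia, Y., Chen, Y. and Chen, X. (2026). Finite-smoothing efficiency and inference in single-index models. arXiv:2611.22384.
\item Zou, H. and Yuan, M. (2008). Composite quantile regression and the oracle model selection theory. \emph{Ann. Statist.} \textbf{36} 1108--1126.
\end{list}}

\end{document}
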